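\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}[section]

\def\rad{{\rm rad}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}

\begin{document}

\title{Averages of kernel operators and the spectral regularity lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short direct proof of Szegedy's spectral regularity lemma, including the $L_\infty$ bound on the sum of the structured part and the small error. The decomposition is obtained by averaging the kernel once, over a partition into approximate level sets of its eigenfunctions. The proof needs only the spectral theorem and the pigeonhole principle. It gives an explicit constant, and it bounds the remainder in the operator norm as well as in the cut norm.
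\end{abstract}

\tableofcontents

\section{Introduction}

A bounded self adjoint kernel $M$ has a canonical low rank approximation $[M]_\lambda$, obtained by keeping the eigenvalues of absolute value greater than $\lambda$. The spectral regularity lemma of Szegedy \cite[Theorem 2]{Sz} says that this approximation can serve as the structured part in a strong regularity lemma in the sense of \cite{AFKS}. If $\|M\|_\infty\leq 1$, then for some $\lambda$ which is not too small we can write $M=[M]_\lambda+E+R$. Here $E$ has $L_2$ norm at most $\epsilon$, the cut norm of $R$ is at most a prescribed function $F(\lambda,\epsilon)$, and $[M]_\lambda+E$ is again bounded by $1$.

The proof in \cite{Sz} is indirect and gives no estimate for $\lambda$. A sequence of counterexamples is moved to a common probability space and rearranged so that a subsequence converges in the cut norm. This uses the compactness theorem of Lov\'asz and Szegedy \cite{LSz}, which rests on the weak regularity lemma and on martingale convergence. A second compactness argument, on weak limits of eigenfunctions, then shows that spectral truncations converge in $L_2$.

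Without the $L_\infty$ bound there is a well known direct argument: one finds a long interval of the spectrum which carries little weight, and separates the large, medium and small eigenvalues. This is mentioned in \cite{T2}, and it is the first step of the spectral proof of Szemer\'edi's lemma presented by Tao \cite{T3}, who credits Frieze and Kannan (see \cite{FK},\cite{CM}). In that argument, however, $[M]_\lambda+E$ is another spectral truncation, and truncation does not preserve bounds. For example, if $M=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ on the uniform two point space, then $[M]_{1/2}$ takes the value $(5+3\sqrt5)/10>1$. Nor does the argument allow us to cut off the excess and put it into $R$, because $F(\lambda,\epsilon)$ may be far smaller than $\epsilon$. Thus the $L_\infty$ bound is the real difficulty in the theorem. We know of no earlier direct proof of the full statement.

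Our proof uses three spectral thresholds instead of two. The highest one is $\lambda$. We partition the space according to the eigenfunctions above the middle threshold, and we define $[M]_\lambda+E$ to be the average of \emph{$M$ itself} over this partition. The $L_\infty$ bound is then automatic. The lowest threshold is so small compared with the reciprocal of the number of classes that averaging almost annihilates the part of $M$ below it, even in $L_2$. Each of $E$ and $R$ is now estimated by one triangle inequality. No graph limits, subsequences, rearrangements or earlier regularity lemmas are involved.

The ingredients are known, and the contribution of this note is the way they are combined. Partitions by values of eigenfunctions appear in \cite{Sz} and \cite{T3}, where they turn the structured part of a decomposition already found into a step function. Averaging over a fine partition is standard in energy increment proofs of strong regularity \cite{T1},\cite{DKK}, where the structured part is a coarser average. The passage from the operator norm to the $L_2$ norm at bounded rank is used in a similar way in \cite{BL}. We prove everything we need apart from the spectral theorem. The proof is complete at the end of Section \ref{main}, and Section \ref{sym} contains two consequences concerning symmetries.

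\subsection{Kernel operators and their norms}

Let $(V,\mu)$ be a probability space, possibly with atoms. A kernel is a complex valued function $A\in L_2(V\times V)$. We identify it with the operator $Af(x)=\int A(x,y)f(y)\,d\mu(y)$ on $L_2(V)$. We write $f^*g$ for $\int\overline{f}g\,d\mu$ and $fg^*$ for the kernel $f(x)\overline{g(y)}$. As in \cite{Sz}, the cut norm and the operator norm are denoted by
$$\|A\|_\square=\sup_{\|f\|_\infty,\|g\|_\infty\leq 1}|f^*Ag|,\qquad \rad(A)=\sup_{\|f\|_2=1}\|Af\|_2.$$
The Cauchy--Schwarz inequality gives
\begin{equation}\label{norms}
\|A\|_\square\leq\rad(A)\leq\|A\|_2\leq\|A\|_\infty.
\end{equation}

The spectral theorem states that a self adjoint kernel $M$ is a finite or countable sum $\sum_i\lambda_if_if_i^*$, convergent in $L_2(V\times V)$, where the $f_i$ are orthonormal and the $\lambda_i$ are nonzero real numbers. The kernels $f_if_i^*$ are orthonormal too, so $\sum_i\lambda_i^2=\|M\|_2^2$. For $t>0$ put $[M]_t=\sum_{|\lambda_i|>t}\lambda_if_if_i^*$. The omitted eigenvalues lie in $[-t,t]$, and hence
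\begin{equation}\label{tail}
\rad(M-[M]_t)\leq t.
\end{equation}

\subsection{Averaging over a partition}

All partitions of $V$ are finite and measurable, and classes of measure zero are ignored. For a partition $\cP$, let $A_\cP$ be the kernel whose value on each product of two classes is the mean of $A$ on that product.

\begin{lemma}\label{average}
The linear map $A\mapsto A_\cP$ preserves self adjointness and does not increase $\|\cdot\|_\infty$, $\|\cdot\|_2$ or $\rad$. If $\cP$ has at most $k$ classes, then $\|A_\cP\|_2\leq\sqrt{k}\,\rad(A)$.
\end{lemma}

\begin{proof}
Taking means does not increase the $L_\infty$ or the $L_2$ norm. Let $e_a$ be the indicator functions of the classes, normalized in $L_2$, and let $P$ be the orthogonal projection onto their span. Then $A_\cP=\sum_{a,b}(e_a^*Ae_b)\,e_ae_b^*=PAP$, which gives the claims on self adjointness and on $\rad$. By Bessel's inequality,
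\[
\|A_\cP\|_2^2=\sum_{a,b}|e_a^*Ae_b|^2\leq\sum_b\|Ae_b\|_2^2\leq k\,\rad(A)^2.\qedhere
\]
\end{proof}

The second lemma is a form of the eigenvector clustering of \cite{Sz}. For $0<\eta\leq1$ put $k(\eta)=(2/\eta)^{8/\eta^2}$.

\begin{lemma}\label{cluster}
Let $M$ be a self adjoint kernel with $\|M\|_\infty\leq1$, and let $0<\eta\leq1$. There is a partition $\cP$ with at most $k(\eta)$ classes such that $\|[M]_t-([M]_t)_\cP\|_\infty\leq2\eta$ for every $t\geq\eta$.
\end{lemma}

\begin{proof}
The set $I=\{i:|\lambda_i|>\eta\}$ has at most $\eta^{-2}$ elements. We have $|\lambda_if_i|=|Mf_i|\leq\|f_i\|_1\leq1$ almost everywhere, and we may assume that $|\lambda_if_i|\leq 1$ everywhere. So for $i\in I$ the values of $f_i$ lie in the square of side $2/\eta$ centered at $0\in\mathbb{C}$. Divide it into $m^2$ equal squares, where $m=\lceil3\eta^{-4}\rceil\leq(2/\eta)^4$. Each has diameter at most $\eta^3$. Put $x$ and $x'$ in the same class if $f_i(x)$ and $f_i(x')$ lie in the same small square for every $i\in I$. There are at most $m^{2|I|}\leq k(\eta)$ classes.

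If $x,x'$ share a class, $y,y'$ share a class and $i\in I$, then $|\lambda_if_i|\leq1$ gives
$$\bigl|\lambda_if_i(x)\overline{f_i(y)}-\lambda_if_i(x')\overline{f_i(y')}\bigr|\leq|f_i(x)-f_i(x')|+|f_i(y)-f_i(y')|\leq2\eta^3.$$
Summing over the at most $\eta^{-2}$ indices with $|\lambda_i|>t$, we get $|[M]_t(x,y)-[M]_t(x',y')|\leq2\eta$. Now take the mean over $x'$ and $y'$.
\end{proof}

\subsection{The spectral regularity lemma}\label{main}

The following is Theorem 2 of \cite{Sz}, with the operator norm added in the third property. We do not need $F$ to be monotone or $V$ to be separable.

\begin{theorem}[Spectral regularity lemma]\label{specreg}
Given a function $F:\mathbb{R}^+\times\mathbb{R}^+\to\mathbb{R}^+$ and $\epsilon>0$, there exists $\delta>0$ for which the following holds. If $M$ is a self adjoint kernel on a probability space and $\|M\|_\infty\leq1$, then one can find $\lambda\geq\delta$ and write $M=S+E+R$ so that
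\begin{enumerate}
\item $S=[M]_\lambda$,
\item $\|E\|_2\leq\epsilon$,
\item $\|R\|_\square\leq\rad(R)\leq F(\lambda,\epsilon)$,
\item $\|S+E\|_\infty\leq1$,
\item $E^*=E$ and $R^*=R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Define positive numbers $t_0>\eta_0>t_1>\eta_1>\dots$ by
\begin{equation}\label{scales}
t_0=1,\qquad\eta_j=\tfrac16\min\{t_j,\epsilon,F(t_j,\epsilon)\},\qquad t_{j+1}=\eta_j/\sqrt{k(\eta_j)}.
\end{equation}
Let $n=\lceil4/\epsilon^2\rceil$ and $\delta=t_n$. These depend only on $F$ and $\epsilon$. The intervals $(t_{j+1},t_j]$ are disjoint and $\sum_i\lambda_i^2\leq1$, so for some $0\leq j<n$ the sum of $\lambda_i^2$ over $t_{j+1}<|\lambda_i|\leq t_j$ is at most $\epsilon^2/4$. Put $\lambda=t_j$, $\eta=\eta_j$, $\tau=t_{j+1}$ and
$$S=[M]_\lambda,\qquad T=[M]_\eta,\qquad U=[M]_\tau.$$
Then $\lambda\geq\delta$ and $\|U-S\|_2\leq\epsilon/2$. Lemma \ref{cluster} gives a partition $\cP$ with at most $k(\eta)$ classes such that $S-S_\cP$ and $T-T_\cP$ have $L_\infty$ norm at most $2\eta$. Define
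$$E=M_\cP-S,\qquad R=M-M_\cP.$$
Property 1 holds by definition. Properties 4 and 5 hold because $S+E=M_\cP$ is self adjoint and bounded by $1$. For the other two, write
\begin{align*}
E&=(M-U)_\cP+(U-S)_\cP+(S_\cP-S),\\
R&=(M-T)-(M-T)_\cP+(T-T_\cP).
\end{align*}
By (\ref{tail}) we have $\rad(M-U)\leq\tau$ and $\rad(M-T)\leq\eta$. Applying Lemma \ref{average} and (\ref{norms}) term by term, we obtain
\begin{align*}
\|E\|_2&\leq\sqrt{k(\eta)}\,\tau+\epsilon/2+2\eta=3\eta+\epsilon/2\leq\epsilon,\\
\|R\|_\square\leq\rad(R)&\leq\eta+\eta+2\eta\leq F(\lambda,\epsilon).\qedhere
\end{align*}
\end{proof}

\begin{remark}
The kernel $S+E=M_\cP$ is a step function with at most $k(\eta)\leq\delta^{-2}$ steps, and its values are means of values of $M$. Thus it is $[0,1]$-valued whenever $M$ is.
\end{remark}

\begin{remark}
The recursion (\ref{scales}) makes $\delta$ explicit. For example, if $F(\lambda,\epsilon)=(\lambda\epsilon)^c$ with $c>0$ fixed and $\epsilon\leq1$, then $1/\delta$ is at most a tower of twos of height $O(\epsilon^{-2})$. We do not claim that this is optimal.
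\end{remark}

\subsection{Regularization and symmetries}\label{sym}

For an invertible measure preserving map $\psi$ of $V$, write $A^\psi(x,y)=A(\psi(x),\psi(y))$. This operation preserves self adjointness and all the norms in (\ref{norms}). We call $\psi$ an automorphism of $M$ if $M^\psi=M$. In that case the unitary operator $f\mapsto f\circ\psi$ commutes with $M$ and preserves its eigenspaces, so $\psi$ fixes every $[M]_t$. The partition in our proof need not respect the automorphisms, but no symmetry is lost by using it.

\begin{corollary}
In Theorem \ref{specreg}, all three of $S$, $E$ and $R$ can be chosen invariant under every automorphism of $M$.
\end{corollary}

\begin{proof}
Keep $\lambda$ and $S$. Let $K$ be the set of self adjoint kernels $N$ with $\|N\|_\infty\leq1$ and $\rad(M-N)\leq F(\lambda,\epsilon)$. It is closed and convex in $L_2(V\times V)$, and by Theorem \ref{specreg} it contains a point within distance $\epsilon$ of $S$. Let $N$ be the unique point of $K$ nearest to $S$. An automorphism acts as an isometry which preserves $K$ and fixes $S$, so it fixes $N$. Take $E=N-S$ and $R=M-N$.
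\end{proof}

Finally we recover Theorem 3 of \cite{Sz}. As in that paper, it follows by clustering the structured part.

\begin{theorem}[Symmetry preserving regularity lemma]
Given $F:\mathbb{R}^+\times\mathbb{N}\to\mathbb{R}^+$ and $\epsilon>0$, there exists $n$ for which the following holds. If $V$ is a finite set with the uniform measure and $G:V\times V\to[-1,1]$ is symmetric, then one can write $G=S+E+R$ so that
\begin{enumerate}
\item $S$ is constant on the products of the classes of a partition with $s\leq n$ classes,
\item $\|S^\psi-S\|_\infty\leq\epsilon$ for all automorphisms $\psi$ of $G$,
\item $\|E\|_2\leq\epsilon$,
\item $\|R\|_\square\leq F(\epsilon,s)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\theta(t)=\min\{1,t,\epsilon/4\}$ and $F'(t,\cdot)=\min\{F(\epsilon,s):1\leq s\leq k(\theta(t))\}$. Theorem \ref{specreg}, applied with $F'$ and $\epsilon/2$, gives $G=[G]_\lambda+E'+R$ with $\lambda\geq\delta$. Let $n=\lfloor k(\theta(\delta))\rfloor$. By Lemma \ref{cluster} there is a partition $\cQ$ with $s\leq k(\theta(\lambda))$ classes such that $S=([G]_\lambda)_\cQ$ satisfies $\|S-[G]_\lambda\|_\infty\leq\epsilon/2$. Since $k$ is decreasing, $s\leq n$. Property 2 follows from the invariance of $[G]_\lambda$, property 3 holds for $E=E'+[G]_\lambda-S$, and property 4 holds by the choice of $F'$.
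\end{proof}

\end{document}
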